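\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Av}{Av}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{On the frequency of extreme values of $L(1,\chi)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The model of Granville and Soundararajan predicts that $q^{1-e^{-\delta}+o(1)}$ characters modulo a prime $q$ satisfy $|L(1,\chi)|\geq e^\gamma(\log_2q+\log_3q+C_1-\delta)$, where $C_1\approx-0.09$. Aistleitner, Mahatab, Munsch and Peyrot found such characters for $\delta\geq1.24$, with the exponent $1-3.45e^{-\delta}$. We obtain the predicted exponent. For every large prime and every $\delta\geq0.65$, the predicted lower bound holds at some point of $[\delta-0.9,\delta]$. In particular the $2k$-th moment of $|L(1,\chi)|$ has at least its predicted size, up to $q^{o(1)}$, for $k$ as large as $0.26\log q\log_2q$. For almost all primes the lower bound holds at $\delta$ itself, and for $\delta>\log3$ we prove the matching upper bound.
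\end{abstract}

\maketitle

\section{Introduction and statement of results}

How large can $|L(1,\chi)|$ be, and how many characters come close to the maximum? Throughout, $q$ is a large prime and $\log_j$ is the $j$-fold logarithm. Under the Generalized Riemann Hypothesis, Littlewood \cite{lit} showed that $|L(1,\chi)|\leq(2e^\gamma+o(1))\log_2q$ for non-principal $\chi$ modulo $q$. The factor $2$ is believed to be superfluous.

A much finer prediction comes from Granville and Soundararajan \cite[Theorem 3]{gs}. They proved that the proportion of characters with $|L(1,\chi)|>e^\gamma\tau$ is
\begin{equation}\label{gs}
\exp\Big(-\frac{e^{\tau-C_1}}{\tau}\Big(1+O\Big(\tau^{-1/2}+\Big(\frac{e^\tau}{\log q}\Big)^{1/2}\Big)\Big)\Big)
\end{equation}
for $1\ll\tau\leq\log_2q-20$. Here $C_1=C_0+1-\log2=-0.0885\ldots$, where, with the modified Bessel function $I_0$,
$$
C_0=\int_0^2\log I_0(t)\frac{dt}{t^2}+\int_2^\infty(\log I_0(t)-t)\frac{dt}{t^2}.
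$$
For real $\delta$ put
$$
N_q(\delta)=\#\big\{\chi\neq\chi_0:\ |L(1,\chi)|\geq e^\gamma(\log_2q+\log_3q+C_1-\delta)\big\}.
$$
Extrapolating \eqref{gs} leads to the conjecture that
\begin{equation}\label{conj}
N_q(\delta)=q^{1-e^{-\delta}+o(1)}\qquad\text{for every fixed }\delta>0.
\end{equation}

Aistleitner, Mahatab, Munsch and Peyrot \cite{ammp} reached values of this size for every prime, using a long version of Soundararajan's resonance method \cite{sound}. They found a character with
\begin{equation}\label{max}
|L(1,\chi)|\geq e^\gamma(\log_2q+\log_3q-C-o(1)),
\end{equation}
where $C=1+\log_24=1.326\ldots$. They also proved $N_q(\delta)\geq q^{1-\theta_0e^{-\delta}+o(1)}$ for $\delta>\log\theta_0=1.238\ldots$, with $\theta_0=3.44\ldots$ in place of the predicted coefficient $1$.

More is known after averaging over $q$. In \cite[Section 7]{gs} an averaged form of \eqref{gs} is sketched for $\tau\leq\log_2q+\log_3q-100$. It has a relative error $O(e^{-\delta/2})$ in the exponent, so it does not give \eqref{conj} for any fixed $\delta$. For the parallel problem of small values, Dong, Yang, Zhao and Zhou \cite[Theorem 1.15]{dyzz} recently obtained the constant $C\approx0.62$ and the coefficient $\theta_0\approx1.70$ for almost all primes.

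Our aim is to obtain the coefficient $1$. Set
$$
\theta=1+\frac{\pi^2}{4}-\frac{\pi}{2}=1.8966\ldots,\qquad\log\theta=0.6400\ldots.
$$
The first theorem has no exceptional moduli.

\begin{thm}\label{th1}
Let $\delta>\log\theta$ and $\varepsilon>0$. For every sufficiently large prime $q$ there is a number $u\in[0,\theta-1]$ such that
$$
N_q(\delta-u)\geq q^{1-(1+u)e^{-\delta}-\varepsilon}.
$$
\end{thm}

Since $1+u\leq e^u$, this is at least the lower bound predicted by \eqref{conj} at $\delta-u$. If $u$ stays away from $0$, it exceeds the prediction by a power of $q$. Thus the upper bound in \eqref{conj} implies the lower bound for all $\delta>\log\theta$. The parameter $u$ disappears from the following consequences.

\begin{cor}\label{cor}
Let $q$ tend to infinity through all primes.
\begin{itemize}
\item[(i)] For $\delta>\log\theta$ we have $N_q(\delta)\geq q^{1-\theta e^{-\delta}+o(1)}$. In particular \eqref{max} holds with $C=\log\theta-C_1=0.728\ldots$.
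\item[(ii)] If $k\sim a\log q\log_2q$ is an integer, where $0<a<1/(2\theta)=0.263\ldots$, then
$$
\frac1q\sum_{\chi\neq\chi_0}|L(1,\chi)|^{2k}\geq q^{o(1)}\sum_{m=1}^\infty\frac{d_k(m)^2}{m^2}.
$$
\end{itemize}
\end{cor}

The series in (ii) is the $2k$-th moment of the random Euler product. The model predicts that the two sides agree up to $q^{o(1)}$ for $a<1/2$.

For almost all primes we can take $u=0$, and we can also prescribe the parity.

\begin{thm}\label{th2}
Let $\delta>\log\theta$ and $\varepsilon>0$. For all but $O(Q^{\theta e^{-\delta}+\varepsilon})$ primes $q\in[Q,2Q]$, the quantity $N_q(\delta)$ counts at least $q^{1-e^{-\delta}-\varepsilon}$ characters of each parity.
\end{thm}

\begin{thm}\label{th3}
Let $\delta>\log3$ and $\varepsilon>0$. For all but $O(Q^{3e^{-\delta}})$ primes $q\in[Q,2Q]$,
$$
q^{1-e^{-\delta}-\varepsilon}\leq N_q(\delta)\leq q^{1-e^{-\delta}+\varepsilon}.
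$$
\end{thm}

As $\log3<\log\theta_0$, this proves \eqref{conj} for almost all primes in the whole range covered by \cite{ammp}. For example, for almost all primes the number of characters which reach the level \eqref{max} of that paper is $q^{0.710\ldots+o(1)}$. Theorem \ref{th3} also shows that the coefficient $1$ cannot be lowered.

We briefly describe the method. A resonator gives the correct count only if it is no larger than the appropriate power of $|L(1,\chi)|$ on the characters which it selects. We divide the primes of size about $\log q\log_2q$ into blocks. On each block we use a polynomial of Kabatiansky and Levenshtein \cite{kl} in the mean of $\re\chi(p)$. Such polynomials were used in \cite{abl} to bound distance distributions of spherical codes, and Theorem \ref{th1} is a statement of the same kind. They have the required size only to the right of their zeros, so all block means must be large at once. We arrange this by a variant of the geometric lemma of \cite{ramsey}. A random splitting of the blocks then raises each mean to the value predicted by the model.

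The average over $q$ is handled as in \cite[Section 7]{gs}. In Theorem \ref{th2} we bound the weight only where its mass lies, an idea used in the open strip in \cite[Theorem 1.8]{dyzz}.

We fall short of the full conjecture \eqref{conj}. The range $0<\delta\leq\log\theta$, and with it the conjectured maximum, remains open, and we cannot take $u=0$ for every prime. Our weights are chosen to give the exact exponent, and are not optimized for the constant in \eqref{max} alone.

\section{Proof of Theorem \ref{th1}}\label{sec2}

Put $f(t)=\log I_0(t)$, $c(t)=f'(t)$ and $J(t)=tc(t)-f(t)$. For the probability density $e^{t\re z-f(t)}$ on the unit circle, $\re z$ has mean $c(t)$. The function $c$ increases from $0$ to $1$, and $J$ increases from $0$. Since $J/t^2=(f/t)'$, we have
\begin{equation}\label{ints}
\int_0^\infty J(t)\frac{dt}{t^2}=1,\qquad\int_0^\infty\big(c(t)-1_{t>1}\big)\frac{dt}{t}=C_1.
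\end{equation}
We will also use
\begin{equation}\label{cb}
\frac{t}{1+\sqrt{1+t^2}}<c(t)<\frac{t}{\sqrt{4+t^2}}\qquad(t>0).
\end{equation}
Indeed, Bessel's equation gives $c'=1-c/t-c^2$, and the two bounds are a strict subsolution and a strict supersolution which vanish at $0$. The first inequality is equivalent to $t<2c/(1-c^2)$.

Let $Q\leq q\leq2Q$; in this section one may take $Q=q$. Fix $\delta>\log\theta$ and set
$$
\kappa=e^{-\delta},\qquad y=\kappa\log Q\log_2Q,\qquad n=\frac{y}{\log y}\sim\kappa\log q.
$$
For $\chi\neq\chi_0$ define $T(\chi)$ by
$$
|L(1,\chi)|=e^\gamma(\log y)\exp\big(T(\chi)/\log y\big).
$$
For bounded $u$, the threshold in $N_q(\delta-u)$ corresponds to $T=C_1+u+o(1)$.

Let $\beta=(1-\theta\kappa)/2$ and $Z=y^{12/\beta}$. Suppose that $\chi\ne\chi_0$ and that $L(s,\chi)$ has no zero with $\re s>1-\beta/4$ and $|\mathrm{Im}\,s|\leq Z+2$. Then \cite[Lemma 8.2]{gsl} gives
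$$
\log L(1,\chi)=\sum_{2\leq m\leq Z}\frac{\Lambda(m)\chi(m)}{m\log m}+O\big((\log q)(\log Z)^2Z^{-\beta/4}\big),
$$
and the error is $O(1/y)$. We call all other characters, including $\chi_0$, \emph{exceptional}. There are at most $q^\beta$ of them, by the zero-density estimate $\sum_\chi N(\sigma,H,\chi)\ll(qH)^{3(1-\sigma)}(\log qH)^{14}$ of \cite[Theorem 12.1]{mont}.

We work with functions $G$ of variables $z_p$ on the unit circle, $p\leq Z$, which have absolutely convergent Fourier series. We write $G(\chi)$ for the value at $z_p=\chi(p)$, $\int G$ for the mean value, and $\|G\|$ for the sum of the absolute values of the coefficients. The notation $G\succeq0$ means that all coefficients are non-negative. This property is preserved by sums and products, and it implies
\begin{equation}\label{pos}
|G|\leq G(\one)=\|G\|,\qquad\sum_\chi G(\chi)\geq(q-1)\int G.
\end{equation}

Let $U$ be a large integer and $h=U^{-2}$. We denote by $\eta$ a positive quantity, not always the same, which is independent of $q$ and tends to $0$ as $U\to\infty$. The modulus is always large in terms of $U$ and all other fixed parameters. For integers $-U^3<b\leq U^3$ let $P_b$ be the set of primes in $(ye^{(b-1)h},ye^{bh}]$, and put
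$$
n_b=|P_b|,\quad w_b=e^{bh}-e^{(b-1)h},\quad t_b=\frac{h}{w_b},\quad c_b=c(t_b).
$$
Then $n_b\sim w_bn$. The point $t_b$ lies in $[e^{-bh},e^{-(b-1)h}]$, an interval of measure $h$ for $dt/t$ and of measure $w_b$ for $dt/t^2$. Hence, as $U\to\infty$,
\begin{equation}\label{riem}
h\sum_bc_b-U\to C_1,\qquad\sum_bw_bg(t_b)\to\int_0^\infty g(t)\frac{dt}{t^2}
\end{equation}
for every increasing $g\geq0$ for which the integral converges. Define
$$
x_b=\frac1{n_b}\sum_{p\in P_b}\re z_p,\qquad B=\log y\sum_{ye^U<p\leq Z}\frac{\re z_p}{p},\qquad E=4\log y\sum_{p\leq ye^{-U}}\frac{1-\re z_p}{p}.
$$
For $p\in P_b$ we have $(\log y)/p=(1+O(h))h/n_b$. For all $p$ and $|z|=1$,
$$
0\leq\log\frac{|1-z/p|}{1-1/p}\leq\frac{4(1-\re z)}{p}.
$$
Together with \eqref{riem} and Mertens' theorem, with the error term from the prime number theorem, this shows that every non-exceptional character satisfies
\begin{equation}\label{T}
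-E-\eta\leq T-C_1-h\sum_b(x_b-c_b)-B\leq\eta.
\end{equation}

We now construct the resonator, starting with the primes $p\leq ye^{-U}$. For $M=M_p=\lceil y/p\rceil$ let $R_p(z)=\sum_{0<j<M}\sin(\pi j/M)z^j$. Then
$$
\big(\re z-\cos(\pi/M)\big)R_p(z)=\tfrac12\sin(\pi/M)(1+z^M).
$$
Let $W_*$ be the product of the $|R_p(z_p)|^2$, normalized by $\int W_*=1$, and let
$$
E_0=4\log y\sum_{p\leq ye^{-U}}\frac{1-\cos(\pi/M_p)}{p}\ll e^{-2U}.
$$
The identity for $R_p$, the Cauchy--Schwarz inequality and the prime number theorem give
\begin{equation}\label{small}
W_*\succeq0,\quad(E_0-E)W_*\succeq0,\quad\int EW_*=E_0,\quad W_*\leq\prod_pM_p\leq e^{\eta n}.
\end{equation}

The size of the weights on the blocks will be measured by
$$
\lambda(c)=\frac{2}{\sqrt{1-c^2}}\log\frac{1+\sqrt{1-c^2}}{c}-2\log\frac2c\qquad(0<c<1).
$$
We have $\lambda(1/\cosh w)=2w\coth w-2\log(2\cosh w)$, so $\lambda$ increases from $\lambda(0+)=0$. If $t=2/\sinh w$, then $c(t)<1/\cosh w$ by \eqref{cb}. Integration by parts therefore gives
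\begin{equation}\label{cost}
\int_0^\infty\lambda(c(t))\frac{dt}{t^2}\leq\int_0^\infty\Big(\frac{w}{\sinh w}-\frac1{\cosh w}\Big)dw=\theta-1.
\end{equation}

\begin{lemma}\label{poly}
Fix $t>0$ and let $c=c(t)$. There are a number $s\in(0,c)$, a continuous concave function $\phi$ on $[-1,1]$ with
$$
\phi(c)=0,\qquad\phi'(c)=t,\qquad\phi(1)\leq\lambda(c),
$$
numbers $s_N\to s$, and polynomials $F_N\geq0$ of degree $O_t(N)$, with the following properties for large $N$. In \textup{(a)} and \textup{(d)}, $x=N^{-1}\re(z_1+\dots+z_N)$.
\begin{itemize}
\item[(a)] $F_N(x)\succeq0$ and $(x-s_N)F_N(x)\succeq0$.
\item[(b)] $N^{-1}\log F_N\to\phi$ uniformly on compact subsets of $(s,1]$.
\item[(c)] Given $\varepsilon_1>0$, there is $\xi>0$ such that $N^{-1}\log F_N\leq\phi+\varepsilon_1$ on $[s-2\xi,1]$ for all large $N$.
\item[(d)] $\int F_N(x)\geq\exp(-N(J(t)+o(1)))$.
\end{itemize}
\end{lemma}

\begin{proof}
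Put $A=ct-(1-c^2)t^2/4$ and $s=\sqrt{A/(1+A)}$. Since $t<2c/(1-c^2)$, we have $0<A<c^2/(1-c^2)$, and so $0<s<c$. Let $P$ be the Gegenbauer polynomial $C_m^{(N-1)}$ of degree $m=\lfloor(\sqrt{1+A}-1)N\rfloor$, and let $s_N$ be its largest zero. We use standard facts about these polynomials from \cite{szego}.

The zeros of $P$ are the eigenvalues of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries
$$
\frac12\Big(1-\frac{(N-1)(N-2)}{(j+N-1)(j+N-2)}\Big)^{1/2},\qquad1\leq j<m.
$$
These entries increase with $j$, and the last $\lfloor\sqrt m\rfloor$ of them are $s/2+o(1)$. Hence $s_N\to s$. Let $K(x)=P(x)/(x-s_N)$ and $F_N=K^2/K(c)^2$.

Each $C_j^{(N-1)}$ defines a positive definite kernel on the sphere $S^{2N-1}$; see \cite{schoen}. Restricting it to the points $N^{-1/2}(z_1,\dots,z_N)$ shows that $C_j^{(N-1)}(x)\succeq0$. By the Christoffel--Darboux formula and the interlacing of zeros, $K$ is a positive combination of the $C_j^{(N-1)}$ with $j<m$. Thus $K^2\succeq0$ and $PK\succeq0$, which is (a).

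The functions $v_N=P'/(NP)=N^{-1}\sum_{P(\zeta)=0}(x-\zeta)^{-1}$ and their derivatives are uniformly bounded on compact subsets of $(s,1]$. The differential equation of $P$ reads
$$
(1-x^2)(v_N^2+v_N'/N)-(2-1/N)xv_N+m(m+2N-2)/N^2=0.
$$
So every subsequential limit $v$ is continuous on $(s,1]$ and solves $(1-x^2)v^2-2xv+A=0$. The two roots are distinct on $(s,1)$, and the larger one is unbounded as $x\to1$. Therefore $v_N$ converges locally uniformly to the decreasing function
$$
v(x)=\frac{A}{x+\sqrt{x^2-A(1-x^2)}}.
$$
By the choice of $A$, and since $t/2<c/(1-c^2)$, we have $v(c)=t/2$. Put $v(x)=v(s)$ for $x<s$, and $\phi(x)=2\int_c^xv$. This gives (b). The function $v$ increases with $A$, and for $A=c^2/(1-c^2)$ an elementary integration gives $2\int_c^1v=\lambda(c)$. Hence $\phi(1)\leq\lambda(c)$.

If $|x-s|\leq2\xi$ and $\zeta\leq s+2\xi$, then $|x-\zeta|\leq s+6\xi-\zeta$. So $F_N(x)\leq F_N(s+6\xi)$ for such $x$, and (c) follows from (b) and the continuity of $\phi$. Finally $F_N\geq1$ on $[c,1]$. By Cram\'er's large deviation theorem the set where $x\geq c$ has measure $\exp(-N(J(t)+o(1)))$, which gives (d).
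\end{proof}

The next lemma turns several inequalities in mean into simultaneous ones.

\begin{lemma}\label{simul}
Let $0<\xi\leq1\leq D$ and $W\geq0$. Let $X_1,\dots,X_r$ be real-valued functions with $|X_j|\leq D$ whose non-constant Fourier coefficients are non-negative. If $X_jW\succeq0$ for all $j$, then
$$
\sum_{\chi:\ \min_jX_j(\chi)>-\xi}W(\chi)\geq e^{-O(r^2D/\xi)}\sum_\chi W(\chi).
$$
\end{lemma}

\begin{proof}
Let $m=\lceil4rD/\xi\rceil$ and $g(v)=1+(1+v/D)^m$. Since $1+X_j/D\succeq0$, we have $g(X_j)\succeq0$. Put
$$
H=\sum_jX_j\prod_{i\neq j}g(X_i)=\Big(\prod_ig(X_i)\Big)\sum_j\frac{X_j}{g(X_j)}.
$$
Then $HW\succeq0$, so $\sum_\chi H(\chi)W(\chi)\geq0$. On $[-D,D]$ we have $g\geq1$ and $v/g(v)\leq D/m$, while $v/g(v)\leq-\xi/2$ for $v\leq-\xi$. Thus $H\leq-\xi/4$ whenever some $X_j\leq-\xi$. Since $H\leq rD2^{(m+1)r}$ everywhere, the lemma follows.
\end{proof}

Let $s_b,s_{b,N},\phi_b,F_{b,N}$ be given by Lemma \ref{poly} with $t=t_b$. The two lemmas would produce characters with all $x_b$ at least about $s_b$, whereas we need $c_b$. To close this gap we use the following inequality, of the type studied by Ginibre \cite{gin}:
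\begin{equation}\label{gin}
\big(\re z-c(t)\big)e^{t\re z}=\sum_{j\in\mathbb Z}\big(I_j'(t)-c(t)I_j(t)\big)z^j\succeq0.
\end{equation}
It holds because $(t(I_j'I_0-I_jI_0'))'=j^2I_jI_0/t\geq0$, by Bessel's equation.

Split each block as $P_b=P_b'\cup P_b''$, with sizes $n_b''=\lfloor hn_b\rfloor$ and $n_b'=n_b-n_b''$. Let $x_b'$ and $x_b''$ be the means of $\re z_p$ over the two parts. Our resonator is
$$
W=W_*\prod_bW_b,\qquad W_b=F_{b,n_b'}(x_b')\exp\big(t_bn_b''(x_b''-c_b)\big).
$$
We have $W\succeq0$ and $\sum_bw_bt_b=2U$. Hence Lemma \ref{poly}, together with \eqref{ints}, \eqref{riem}, \eqref{small} and \eqref{cost}, gives
\begin{equation}\label{size}
\int W\geq e^{-n(1+\eta)},\qquad W\leq W(\one)\leq e^{n(\theta-1+\eta)}.
\end{equation}

Choose $\xi\leq h^2/8$ so small that Lemma \ref{poly}(c) holds with $\varepsilon_1=e^{-2U}$ for all $b$. Let $\mathcal G$ be the set of characters for which
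$$
E\leq E_0+\xi,\quad B\geq-\xi,\quad\text{and}\quad x_b'\geq s_b-2\xi,\quad x_b''\geq c_b-\xi\quad\text{for all }b.
$$
Apply Lemma \ref{simul}, with $D=(\log y)^2$, to the functions $E_0-E$, $B$, $x_b'-s_{b,n_b'}$ and $x_b''-c_b$. Its hypotheses hold by \eqref{small}, Lemma \ref{poly}(a) and \eqref{gin}. For every splitting we obtain
\begin{equation}\label{G}
\sum_{\chi\in\mathcal G}W(\chi)\geq e^{-o(n)}\sum_\chi W(\chi).
\end{equation}

Now choose the splittings uniformly at random, independently in each block, and write $\Av$ for the average. We claim that
\begin{equation}\label{swap}
\Av\big(W1_{\mathcal G}\big)(\chi)\leq e^{-h^3n_b/10}\Av W(\chi)\qquad\text{if }x_b(\chi)<c_b-h.
\end{equation}
By independence it suffices to prove this with $W_b$ in place of $W$, keeping only the two conditions in $\mathcal G$ which concern the block $b$. We drop the index $b$ and write $N,N',N''$ for $n_b,n_b',n_b''$. The function $\psi(v)=\phi(v)-t(v-c)$ is non-decreasing for $v\leq c$.

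A splitting which satisfies the two conditions has $x''\geq x+h/2$, and hence $x'\leq x-h^2/2$. We may assume that there is such a splitting, so that $x\geq s+h^2/4$. For each of them, Lemma \ref{poly}(c) gives
$$
\log W_b\leq Nt(x-c)+N'\psi(x')+e^{-2U}N\leq Nt(x-c)+N'\psi(x)+e^{-2U}N.
$$
By Hoeffding's inequality for sampling without replacement \cite{hoef}, these splittings have total probability at most $\exp(-h^2N''/8)$. On the other hand, at least half of all splittings have $|x'-x|\leq N^{-1/3}$. For them Lemma \ref{poly}(b) gives, uniformly in $\chi$,
$$
\log W_b=Nt(x-c)+N'\psi(x)+o(N).
$$
Comparing the two estimates proves \eqref{swap} for large $U$.

Average \eqref{G} over the splittings. By \eqref{pos} and \eqref{size} the right-hand side is at least $qe^{-n(1+\eta)}$. By \eqref{swap}, the characters with $x_b<c_b-h$ for some $b$ contribute a negligible proportion of the left-hand side. So do the exceptional characters, since they contribute at most $q^\beta e^{n(\theta-1+\eta)}$ and $\beta+\theta\kappa<1$.

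Consider a remaining character which lies in $\mathcal G$ for some splitting. By \eqref{T},
$$
T\geq C_1+h\sum_b(x_b-c_b)-\eta,\qquad\text{and in particular}\quad T\geq C_1-\eta.
$$
Since $\phi_b(v)\leq t_b(v-c_b)$ and $n_bt_b\sim hn$, Lemma \ref{poly}(c) shows that on $\mathcal G$
$$
\log W\leq n\Big(h\sum_b(x_b-c_b)+\eta\Big)\leq n(T-C_1+\eta).
$$
Combining this with the upper bound in \eqref{size}, we conclude that
$$
\sum_{\substack{\chi\neq\chi_0\\T(\chi)\geq C_1-\eta}}\exp\big(n\min(T(\chi)-C_1,\ \theta-1)\big)\geq qe^{-n(1+\eta)}.
$$
Sort the characters according to the value of the minimum, using $O(U)$ intervals of length $1/U$. For some $u\in[0,\theta-1]$ there are then at least $qe^{-n(1+u+\eta)}$ non-principal characters with $T\geq C_1+u-\eta$. In other words,
$$
N_q(\delta-u+\eta)\geq q^{1-(1+u)\kappa-\eta}.
$$
Theorem \ref{th1} follows on applying this with a slightly smaller $\delta$ and taking $U$ large.

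Part (i) of Corollary \ref{cor} follows from $N_q(\delta)\geq N_q(\delta-u)$ and $1+u\leq\theta$. For part (ii) take $\kappa=2a$. Each character counted by $N_q(\delta-u)$ satisfies
$$
|L(1,\chi)|^{2k}\geq(e^\gamma\log2k)^{2k}q^{\kappa(C_1+u)+o(1)}.
$$
So the left-hand side in (ii) is at least $(e^\gamma\log2k)^{2k}q^{\kappa(C_1-1)+o(1)}$. This is the size of the series, because by \cite[Section 5]{gs}
$$
\sum_{m=1}^\infty\frac{d_k(m)^2}{m^2}=\prod_{p\leq k}\Big(1-\frac1p\Big)^{-2k}\exp\Big(\frac{2k}{\log k}(C_0+o(1))\Big).
$$

\section{Proof of Theorem \ref{th2}}

We keep the notation of Section \ref{sec2}, and note that the functions defined there depend on $Q$ but not on $q$.

\begin{lemma}\label{avg}
Let $G$ be a trigonometric polynomial of total degree at most $y^2$ in the variables $z_p$, $p\leq Z$. Then, for either sign,
$$
\sum_{\substack{Q\leq q\leq2Q\\q\text{ prime}}}\Big|\frac{2}{q-1}\sum_{\chi(-1)=\pm1}G(\chi)-\int G\Big|\leq y^3\|G\|.
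$$
\end{lemma}

\begin{proof}
A non-constant monomial takes the value $\chi(l)\overline{\chi(m)}$ with distinct integers $l,m\leq Z^{y^2}$. Its average over a parity class vanishes unless $q\mid l^2-m^2$. This non-zero integer has at most $y^3$ prime factors.
\end{proof}

No splitting is needed now, and we take $W=W_*\prod_bF_{b,n_b}(x_b)$. This is a trigonometric polynomial of degree $O_U(y\log y)$ with $W\succeq0$, and it satisfies \eqref{size}. Let $\nu$ be the probability measure with density $W/\int W$. Under $\nu$ the $x_b$ are independent, and
\begin{equation}\label{var}
\int\big(B^2+(E-E_0)^2\big)d\nu\ll(\log y)^2\Big(\sum_{p>y}\frac1{p^2}+\sum_{p\leq ye^{-U}}\frac1{p^2M_p^2}\Big)=o(1).
\end{equation}

Fix $0<\rho\leq h$ with $\rho<c_b-s_b$ for all $b$. Choose $\xi<\min_bs_b$ so that Lemma \ref{poly}(c) holds with $\varepsilon_1=\rho^2/16$ for all $b$. By Lemma \ref{poly}(a) the mean of $x_b$ is at least $s_b-o(1)$. As $x_b\leq1$, it follows that $\nu(x_b\geq s_b-\xi)\geq\xi/2$.

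On that set we have $F_{b,n_b}(x_b)\leq\exp(n_b(t_b(x_b-c_b)+\varepsilon_1))$. Hoeffding's inequality for the density $\prod_{p\in P_b}e^{t_b\re z_p-f(t_b)}$ gives
$$
\int_{|x_b-c_b|>\rho/2}e^{n_bt_b(x_b-c_b)}\leq2e^{-n_b(J(t_b)+\rho^2/8)}.
$$
By Lemma \ref{poly}(d), the part of the set where $|x_b-c_b|>\rho/2$ therefore has $\nu$-measure $o(1)$. Consequently
$$
\nu\big(|x_b-c_b|\leq\rho/2\text{ for all }b\big)\geq\alpha,\qquad\alpha=(\xi/3)^{2U^3}.
$$

By the Weierstrass approximation theorem there is a polynomial $H$ in the $x_b$, independent of $Q$, such that on the cube $|x_b|\leq1$
$$
1_{\max_b|x_b-c_b|\leq\rho/2}-\alpha/2\leq H\leq1_{\max_b|x_b-c_b|\leq\rho}.
$$
Put $H^*=H-U^2(B^2+(E-E_0)^2)$. Then $H^*$ is at most the indicator function of the set $\mathcal S$ on which
$$
\max_b|x_b-c_b|\leq\rho,\qquad|B|\leq1/U,\qquad|E-E_0|\leq1/U.
$$
By \eqref{var} we have $\int H^*d\nu\geq\alpha/3$. Apply Lemma \ref{avg} to $H^*W$, for which $\|H^*W\|\leq yW(\one)$. Apart from $O(y^4W(\one)/\int W)\leq Q^{\theta\kappa+\eta}$ primes, we obtain for both signs
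$$
\sum_{\chi\in\mathcal S,\ \chi(-1)=\pm1}W(\chi)\geq\frac{\alpha q}{10}\int W\geq qe^{-n(1+\eta)}.
$$
On $\mathcal S$ we have $W\leq e^{\eta n}$, by \eqref{small} and Lemma \ref{poly}(b). So $\mathcal S$ contains at least $q^{1-\kappa-\eta}$ characters of each parity. At most $q^\beta$ of them are exceptional, and by \eqref{T} the others satisfy $T\geq C_1-\eta$. Applying this with a slightly smaller $\delta$ and a large $U$ proves Theorem \ref{th2}.

\section{Proof of Theorem \ref{th3}}

The lower bound is contained in Theorem \ref{th2}. For the upper bound we must treat every way in which $\sum_bx_b$ can be large, including those far from $x_b=c_b$. We therefore adapt the majorant to the values of the block means. Define
$$
a(t)=\begin{cases}\sqrt{2/e}\;t^{3/2}-t^2/2,&0<t\leq2/e,\\\min(t/e,1),&t>2/e.\end{cases}
$$
This function is non-decreasing, and
\begin{equation}\label{aint}
\int_0^\infty a(t)\frac{dt}{t^2}=\frac{6-\log2}{e}<1.96.
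\end{equation}

\begin{lemma}\label{major}
Let $t>0$ and $v\in[-1,1]$. There are numbers $d,\ell\geq0$ with $\ell\leq a(t)+2d$, and polynomials $G_N\geq0$ of degree $O(N)$ with non-negative coefficients, such that $G_N\geq1$ on $[v,1]$ and
$$
G_N(1)\ll e^{\ell N},\qquad\int G_N(x)\ll e^{-N(tv-f(t)+d)}.
$$
Here $x=N^{-1}\re(z_1+\dots+z_N)$, and the implied constants depend on $t$ and $v$.
\end{lemma}

\begin{proof}
For $v\leq0$ take $G_N=1$, $\ell=0$ and $d=f(t)-tv$. For $v>0$ let $\tau=\min(t,c^{-1}(v))$, with $c^{-1}(1)=\infty$. Take $G_N=(x/v)^m$ with an even integer $m=\tau vN+O(1)$, and $\ell=\tau v\log(1/v)$. For any $\sigma>0$ we have
$$
x^m\leq\Big(\frac{m}{e\sigma N}\Big)^m\big(e^{\sigma Nx}+e^{-\sigma Nx}\big).
$$
Hence the bound for the integral holds with
$$
d=\tau v\log(e\sigma/\tau)-f(\sigma)-tv+f(t).
$$
The choice $\sigma=\tau$ gives $d\geq0$, since $\tau$ maximizes $\sigma v-f(\sigma)$ on $[0,t]$. Clearly $\ell\leq t/e$, and \eqref{cb} gives $\ell\leq2v^2\log(1/v)/(1-v^2)\leq1$ for $v<1$. This settles the case $t>2/e$.

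Now let $t\leq2/e$. Maximizing over $v$ shows that
\begin{equation}\label{calc}
tv\log\frac{et}{2v^2}-\frac{t^2}2\leq a(t)\qquad(v>0).
\end{equation}
If $v\leq t/2$, keep $\sigma=\tau$. Then $\ell\leq(t^2/2)\log(2/t)$, which is the left-hand side of \eqref{calc} at $v=t/2$. If $v>t/2$, then $\tau=t$, and we take $\sigma=\sqrt{2tv}$. By \eqref{cb} we have $f(\sigma)-f(t)\leq(\sigma^2-t^2)/4$, so
$$
d\geq\frac{tv}2\log\frac{2v}{et}+\frac{t^2}4\geq0.
$$
Thus $\ell-2d$ is at most the left-hand side of \eqref{calc}.
\end{proof}

We will construct a trigonometric polynomial $G\geq0$, of degree at most $y^2$ and independent of $q$, such that
\begin{equation}\label{goal}
\int G\leq e^{-n(1-\eta)},\qquad\|G\|\leq e^{(2+o(1))n},
\end{equation}
and such that $G(\chi)\geq1$ for every non-exceptional character counted by $N_q(\delta)$.

First consider the characters with $B>2/U$. Write $B=\sum_{j\geq U}B_j$, where $B_j$ contains the primes in $(ye^j,ye^{j+1}]$; only $j\ll\log y$ occur. Then $B_j>j^{-2}$ for some $j$. The numbers $(\log y)/p$ occurring in $B_j$ have sum at most $2$, and the sum of their squares is at most $2e^{-j}/n$. With $m=\lceil2n/j\rceil$ and $U$ large, we get
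$$
\int(j^2B_j)^{2m}\leq m!\,(2j^4e^{-j}/n)^m\leq e^{-n},\qquad\|(j^2B_j)^{2m}\|\leq(2j^2)^{2m}\leq e^n.
$$
We include each $(j^2B_j)^{2m}$ as a summand of $G$.

Next suppose that $B\leq2/U$. Round each $x_b$ down to a multiple $v_b$ of $h$. There are $O_U(1)$ possible vectors $(v_b)$. Since $T\geq C_1-o(1)$, the upper bound in \eqref{T} gives
\begin{equation}\label{vb}
\sum_bw_b\big(t_bv_b-f(t_b)\big)=h\sum_b(v_b-c_b)+\sum_bw_bJ(t_b)\geq1-\eta.
\end{equation}
For each vector satisfying \eqref{vb}, apply Lemma \ref{major} to the pairs $(t_b,v_b)$, and put
$$
\Gamma=\sum_bw_b\big(t_bv_b-f(t_b)+d_b\big)\geq1-\eta+\sum_bw_bd_b.
$$
By \eqref{riem} and \eqref{aint}, for large $U$,
$$
\sum_bw_b\ell_b\leq1.96+2\sum_bw_bd_b\leq2\Gamma.
$$
Let $\mu=\min(1,1/\Gamma)$ and arrange each block $P_b$ in a cycle. By averaging, one of its $n_b$ arcs of length $\lceil\mu n_b\rceil$ has mean value of $\re\chi(p)$ at least $v_b$. For each choice of one arc per block, form the product of the polynomials of Lemma \ref{major}, evaluated at the means over these arcs. Such a product has integral at most $e^{-n(\mu\Gamma-o(1))}$ and norm at most $e^{n(2\mu\Gamma+o(1))}$, where $1-\eta\leq\mu\Gamma\leq1$. We include all these products as summands of $G$. There are $e^{o(n)}$ summands in total, so $G$ has the required properties.

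By Lemma \ref{avg} and \eqref{goal}, all but $e^{n(3-1/U+o(1))}\leq Q^{3\kappa}$ primes $q\in[Q,2Q]$ satisfy
$$
\frac1{q-1}\sum_\chi G(\chi)\leq\int G+e^{-n(1-1/U)}.
$$
For these primes $N_q(\delta)\leq q^\beta+\sum_\chi G(\chi)\leq q^{1-\kappa+\eta}$. Taking $U$ large proves Theorem \ref{th3}.

\end{document}
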